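\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title[Asymptotic stability for a logarithmic Schr\"odinger equation]
{Asymptotic stability and large-time dynamics for an inhomogeneous logarithmic Schr\"odinger equation}
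\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the large-time behavior of finite-energy solutions of
\[
i\partial_tu+\Delta u+|x|^{-1}u\log|u|^2=0,\qquad x\in\R^N,\quad N\ge2.
\]
On an explicit range of frequencies, which contains $7/9\le\omega\le48$ for $N=2$ and $0<\omega\le11$ for $N=3$, the ground states are asymptotically stable under all small $H^1$ perturbations. The linearized operator has infinitely many internal modes. They decay by tunnelling through a barrier created by the solution itself, and no Fermi golden rule is needed. For data of any size, in every dimension and without symmetry, we show that the solution splits into radiation and an exponentially localized part. The mass of the latter converges, and its limit is either zero or at least the mass of the lightest standing wave. This gives the sharp mass threshold for local decay.
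\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of solutions of
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+|x|^{-1}u\log|u|^2=0,\qquad (t,x)\in\R\times\R^N,\quad N\ge2.
\end{equation}
Ardila \cite{A26} constructed global weak solutions for all data in $H^1(\R^N)$ and found the standing waves $e^{i\omega(a)t}\phi_a$, where
\[
\phi_a(x)=e^{\frac{N-1}2a-a|x|},\qquad \omega(a)=a^2-2a,\qquad a>0.
\]
He proved that $\phi_a$ is an orbitally stable ground state when $a>2$, that is, when $\omega>0$, and that it is orbitally unstable when
\[
1<a<a_*:=\frac N{N-1}.
\]
These results do not say whether a perturbed ground state settles down again, or what a general solution does for large times. We address both questions.

For the logarithmic equation with a constant coefficient, the Gaussian standing waves are orbitally stable \cite{C83,A16}. They are not asymptotically stable, since there are Gaussian breathers arbitrarily close to them; see \cite{F20}. The large-time dynamics for the opposite sign, which has no standing waves, was found by Carles and Gallagher \cite{CG18}. We know of no earlier asymptotic stability theorem for a conservative Schr\"odinger equation with nonlinearity $u\log|u|^2$.

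For power-type nonlinearities, the main obstacle to asymptotic stability is the presence of internal modes, that is, of nonzero eigenvalues in the spectral gap of the linearized operator. The usual approach requires that there be finitely many of them, and that each be coupled to the continuous spectrum by a Fermi golden rule; see Sigal \cite{S93}, Buslaev and Perelman \cite{BP95}, Soffer and Weinstein \cite{SW99}, and Cuccagna \cite{Cu11}. Virial arguments give local convergence for perturbations in the energy space, as in Kowalczyk, Martel, and Mu\~noz \cite{KMM17} and Martel \cite{M24}, who treat one internal mode by the golden rule. For \eqref{NLS} there are infinitely many internal modes, and the nonlinearity is not a small perturbation of the linear flow at any amplitude.

By a \emph{solution} on an interval $I$ we mean a function $u\in L^\infty(I;H^1)\cap C_w(I;H^1)$ that satisfies \eqref{NLS} in the sense of distributions. Such a function lies in $W^{1,\infty}(I;H^{-1})\cap C(I;L^2)$ and conserves the mass $M(u)=\int|u|^2\,dx$. By \cite[Proposition~1.1]{A26}, each $u_0\in H^1$ gives rise to a solution on $\R$ whose energy never exceeds that of $u_0$. We call these solutions \emph{admissible}. Uniqueness is not used anywhere below.

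\begin{theorem}[Asymptotic stability]\label{th1}
Let $N\ge2$, and let $a_0>2$ satisfy
\begin{equation}\label{win}
\frac{4N}{(N+1)^2}\sqrt{1-\frac{a_*}{a_0}}>\Bigl(1-\frac1{a_0}\Bigr)^2 .
\end{equation}
For every $\eps>0$ there is $\delta>0$ with the following property. If $u$ is an admissible solution with $\|u(0)-\phi_{a_0}\|_{H^1}<\delta$, then there are $a_+$ with $|a_+-a_0|<\eps$ and a real $C^1$ function $\theta$ such that, as $t\to\infty$, $\dot\theta(t)\to\omega(a_+)$ and
\[
e^{-i\theta(t)}u(t)\to\phi_{a_+}\quad\text{weakly in $H^1(\R^N)$ and strongly in $L^2_{\rm loc}(\R^N)$.}
\]
\end{theorem}

As functions of $1/a_0$, the left side of \eqref{win} is concave and the right side is convex, so \eqref{win} defines an interval. For $N=2$ it contains $7/3$ and $8$, and for $N=3$ it contains $2$ and $9/2$. Thus the theorem covers the frequencies
\[
7/9\le\omega\le48\quad(N=2),\qquad 0<\omega\le45/4\quad(N=3),
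\]
and also all small $\omega>0$ when $4\le N\le8$.

Theorem~\ref{th1} follows from a quantitative statement that applies to unstable waves as well. Linearization at $\phi_a$ gives the operators
\[
\cA=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
L_-=-\Delta+a^2-\frac{(N-1)a}{|x|},\qquad L_+=L_--\frac2{|x|},
\]
where $L_\pm$ have form domain $H^1(\R^N)$. Let $\lambda(a)$ be the infimum of the $\tau>0$ for which $i\tau$ is an eigenvalue of $\cA$. The relevant condition is
\begin{equation}\label{H}
\lambda(a)>(a-1)^2 .
\end{equation}

\begin{proposition}\label{pr1}
Let $N\ge2$ and $a>1$. The operator $\cA$ has infinitely many eigenvalues $i\tau$ with $0<\tau<a^2$. Condition \eqref{H} holds for every $a\in(1,a_*)$, and for every $a>a_*$ that satisfies \eqref{win}.
\end{proposition}

\begin{theorem}\label{th2}
Let $N\ge2$, and let $a_0>1$, $a_0\ne a_*$, satisfy \eqref{H}. There are positive constants $\eps_0,p,C$ with the following property. Let $0<\eps\le\eps_0$, and let $u$ be a solution on $[0,\infty)$ with
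\begin{equation}\label{trap}
\sup_{t\ge0}\inf_{\gamma\in\R}\|u(t)-e^{i\gamma}\phi_{a_0}\|_{H^1}\le\eps .
\end{equation}
Then $u=e^{i\theta(t)}(\phi_{a(t)}+h(t))$ with $a,\theta\in C^1$ and $|a(t)-a_0|+\|h(t)\|_{H^1}\le C\eps$. As $t\to\infty$, $a(t)$ has a limit $a_+$, $\dot\theta(t)\to\omega(a_+)$, and
\[
\|(1+|x|)^{-2}h(t)\|_{L^2}\to0,\qquad \int_0^\infty\|(1+|x|)^{-2}h(t)\|_{L^2}^p\,dt\le C\eps^2 .
\]
\end{theorem}

In particular, in every dimension and in the whole instability range of \cite{A26}, a solution starting near the wave either leaves a fixed neighborhood of its orbit or converges locally to a standing wave.

Here is the mechanism behind \eqref{H}. An exponentially small tail $e^{i\mu t-S(|x|)}$ obeys, to leading order, the eikonal equation
\begin{equation}\label{eik}
S'(r)^2=\mu+2S(r)/r .
\end{equation}
The last term is a barrier created by the tail itself. For $\mu\ge-1$ there are solutions $S=ar$, which correspond to the standing waves. For $\mu<-1$ the right side of \eqref{eik} always vanishes at a finite radius, and the wave escapes. An internal mode has a component of frequency $\mu=\omega(a)-\tau$ that decays more slowly than $\phi_a$. However small it is, this component takes over the tail, and it then leaks out if $\tau>\omega(a)+1=(a-1)^2$. The proof uses a virial functional whose weight solves \eqref{eik} up to the turning point. The length scale of the weight is chosen according to the size of the solution at past and future times. No mode is followed individually.

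The same method applies to large data. The least mass among the $\phi_a$ is
\[
M_*:=M(\phi_{a_*})=|\mathbb S^{N-1}|\,\Gamma(N)\Bigl(\frac{e(N-1)}{2N}\Bigr)^N .
\]

\begin{theorem}[Large data]\label{th3}
Let $N\ge2$, and let $u$ be any solution on $[0,\infty)$. Then $u=u_{\rm b}+u_{\rm d}$, where both terms are bounded in $H^1$ and the following assertions hold.
\begin{enumerate}
\item $\sup_{t\ge0}\|e^{c|x|}u_{\rm b}(t)\|_{L^2}<\infty$ for some $c>0$.
\item $u_{\rm d}(t)$ vanishes on a ball about $0$ whose radius tends to infinity, and
\[
\int_0^\infty\int_{\R^N}|x|^{-2}|u_{\rm d}|^2\,dx\,dt<\infty .
\]
\item $M(u_{\rm b}(t))$ has a limit $M_+\le M(u)$, and either $M_+=0$ or $M_+\ge M_*$.
\item If $M_+=M_*$, then $\inf_\gamma\|u_{\rm b}(t)-e^{i\gamma}\phi_{a_*}\|_{L^2}\to0$.
\end{enumerate}
In particular, if $M(u)<M_*$, then $u(t)\to0$ in $L^2_{\rm loc}$. This threshold is sharp.
\end{theorem}

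For power-type equations, Tao \cite{T07} obtained a compact attractor in dimensions $N\ge5$. The exterior Morawetz estimates of Liu and Soffer \cite{LS25} and Soffer and Stewart \cite{SS24} apply in lower dimensions, and give a bound part that may still spread slowly. For \eqref{NLS} the logarithm rules out any spreading.

We take from \cite{LS25,SS24} the use of a Morawetz functional with a moving radius, and from \cite{KMM17} the conjugation of the virial form by the square root of the derivative of the weight. Weights that solve an eikonal equation go back to Agmon \cite{Ag82}, and convex exponential weights for Schr\"odinger flows are used in \cite{EKPV}. The new elements are the weight built from the nonlinear equation \eqref{eik} and the choice of its radius.

\begin{remark}
Several questions remain open. Inequality \eqref{win} fails for $a_0$ close to $a_*$ and for large $a_0$. A mode with $\tau\le(a-1)^2$ need not tunnel, so removing \eqref{H} would require another mechanism. We give no asymptotic profile for the radiation, and for $M_+>M_*$ we do not show that $u_{\rm b}$ converges to a standing wave.
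\end{remark}

Section~\ref{prel} contains the virial identity. Section~\ref{wei} introduces the weights and the moving radius. Theorem~\ref{th3} is proved in Section~\ref{large}, and Theorems~\ref{th1} and~\ref{th2} in Section~\ref{stab}. Proposition~\ref{pr1} and the other linear results are proved in Appendix~\ref{app}.

\subsection*{Notation}
We write $r=|x|$, $B_R=\{r<R\}$, $|\nabla_\perp h|^2=|\nabla h|^2-|\partial_rh|^2$, $g(z)=z\log|z|^2$, $m_1(v)=\int|v|^2/r$, and $\alpha=1/N$. Integrals without a differential are taken in $x\in\R^N$, and $\|\cdot\|$ is the norm of $L^2(\R^N)$. Positive constants $c,C$ may vary between occurrences, and $X\simeq Y$ means $cY\le X\le CY$.

\section{Preliminaries}\label{prel}

We first recall some inequalities, and then derive a virial identity that holds both for $u$ and for its deviation from a standing wave. The following facts are in \cite{A26} (Lemmas 2.1--2.3 and 5.1, and the proof of Theorem~1.6). For $N\ge3$, (iii) is due to Dolbeault and Zuniga \cite{DZ22}. The first inequality in (iv) is due to Cazenave and Haraux \cite{CH80}.

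\begin{lemma}\label{facts}
Let $N\ge2$.
\begin{enumerate}
\item $H^1(\R^N)$ embeds compactly in $L^q(r^{-1}dx)$ for $q\in\{2-\alpha,2,2+\alpha\}$.
\item $(N-1)m_1(v)\le2\|v\|\|\nabla v\|$, with equality for $v=\phi_a$.
\item There is a constant $\mathcal C_N$ such that, for $v\in H^1\setminus\{0\}$,
\[
\int\frac{|v|^2}r\log\frac{|v|^2}{m_1(v)}\le m_1(v)\Bigl[\mathcal C_N+(N-1)\log\frac{\|\nabla v\|^2}{m_1(v)}\Bigr],
\]
with equality exactly when $v$ is a multiple of some $\phi_a$.
\item For $z,w\in\C$ and $\rho>0$, we have $|\IM((g(z)-g(w))\overline{(z-w)})|\le4|z-w|^2$ and
$|g(\rho+z)-g(\rho)-z\log\rho^2-2\RE z|\le C\rho^{-\alpha}|z|^{1+\alpha}$.
\end{enumerate}
\end{lemma}

By extension, (i) also holds on balls. The H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\int|v|^\alpha|w|^2\le C\|v\|^\alpha\|w\|^{3/2}\|\nabla w\|^{1/2}.
\end{equation}

Let $u$ be a solution. We write $u=e^{i\theta}(\phi+h)$ in one of two ways:
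\begin{itemize}
\item[(A)] $\phi=0$ and $\theta=0$;
\item[(B)] $\phi=\phi_{a(t)}$, where $a>0$ and $\theta$ are real $C^1$ functions of $t$.
\end{itemize}
With $f=g(\phi+h)-g(\phi)$, equation \eqref{NLS} becomes
\begin{equation}\label{heq}
i\partial_th+\Delta h-\dot\theta h+\frac fr=\cM,\qquad \cM=(\dot\theta-\omega(a))\phi-i\dot a\,\partial_a\phi,
\end{equation}
where $\cM=0$ in case (A). In case (B) we put $z=h/\phi$ and
\begin{align*}
\cT&=\phi^2\bigl[(1+\RE z)\log|1+z|^2-2\RE z\bigr],\\
\cG&=|h|^2\log\phi^2+\phi^2\bigl[|1+z|^2\log|1+z|^2-|1+z|^2+1\bigr].
\end{align*}
In case (A) we put $\cT=0$ and $\cG=|h|^2\log|h|^2-|h|^2$. In case (B) we have $f=h\log\phi^2+\phi g(1+z)$ and $\partial_r\phi=-a\phi$. A direct computation gives, in both cases,
\begin{equation}\label{alg}
\partial_r\cG=2\RE(\bar f\partial_rh)-2a\cT,\qquad \cG-\RE(\bar fh)=\cT-|h|^2 .
\end{equation}
The two brackets above are continuous in $z\in\C$. Their expansions at $0$ and at infinity give
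\begin{equation}\label{TG}
\begin{gathered}
\bigl|\cT-|h|^2\bigr|\le C|h|^3/\phi,\qquad |\cT|\le C\min\{|h|^2,\phi^{1/2}|h|^{3/2}\},\\
|h|^2\log\phi^2\le\cG\le|h|^2\bigl(\log(\phi^2+|h|^2)+C\bigr).
\end{gathered}
\end{equation}

Let $\zeta=\zeta(r)>0$ be constant near $0$, and let $b(r)=\int_0^r\zeta^2\,dr$. Assume that $\zeta$, $b$, $(\log\zeta)'$ and $(\log\zeta)''$ are bounded. Set
\[
\beta=\zeta^2+\frac{(N-1)b}r,\qquad \cX=b\,\partial_r+\frac\beta2,\qquad v=\zeta h,\qquad P=\IM\int b\,\bar h\,\partial_rh .
\]

\begin{lemma}[Virial identity]\label{vir}
The function $P$ is locally Lipschitz in $t$, and
\begin{equation}\label{virid}
\dot P=\int\Bigl(2|\partial_rv|^2+\frac{2b}r|\nabla_\perp h|^2+\cV\Bigr)-2\RE\int\bar h\,\cX\cM
\end{equation}
for almost every $t$, where
\[
\cV=\Bigl[(\log\zeta)''\zeta^2-\frac{(N-1)(N-3)}{2r^2}\Bigl(\zeta^2-\frac br\Bigr)\Bigr]|h|^2
+\frac\beta r(\cT-|h|^2)-\frac{2ab}r\cT-\frac b{r^2}\cG .
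\]
\end{lemma}

\begin{proof}
Write \eqref{heq} as $\partial_th=i(\Delta h+F)$. The operator $\cX$ is antisymmetric, the vector field $bx/r$ lies in $W^{3,\infty}$, and $P=\IM\int\bar h\cX h$. For smooth $h$ we therefore have the standard identity
\begin{equation}\label{vir0}
\dot P=\int\Bigl(2\zeta^2|\partial_rh|^2+\frac{2b}r|\nabla_\perp h|^2-\frac12\Delta\beta\,|h|^2\Bigr)-2\RE\int\bar F\,\cX h .
\end{equation}
In general we apply it to $J_nh$ and $J_nF$, where $J_n$ is a mollifier in $x$. Since $b\le C\min\{r,1\}$, Lemma~\ref{facts}(i) shows that $F$ is bounded in $H^{-1}$ and $bF$ is bounded in $L^2$, locally in time. Friedrichs' commutator lemma gives $(bx/r)J_nF\to(bx/r)F$ in $L^2$, with uniform bounds. Hence the time-integrated form of \eqref{vir0} passes to the limit.

Next, $\int\zeta^2|\partial_rh|^2=\int(|\partial_rv|^2+\zeta\Delta\zeta|h|^2)$ and
\[
\Delta\beta=b'''+\frac{2(N-1)}rb''+\frac{(N-1)(N-3)}{r^2}\Bigl(b'-\frac br\Bigr).
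\]
Thus $2\zeta\Delta\zeta-\frac12\Delta\beta$ is the square bracket in $\cV$. The term $-\dot\theta h$ in $F$ contributes nothing, and $-\cM$ gives the last term of \eqref{virid}. Finally, by \eqref{alg},
\[
-2\RE\int\frac{\bar f}r\cX h=-\int\frac br(\partial_r\cG+2a\cT)-\int\frac\beta r(\cG-\cT+|h|^2).
\]
Integrating by parts, $-\int(b/r)\partial_r\cG=\int(\beta/r-b/r^2)\cG$. This gives the remaining terms of $\cV$.
\end{proof}

\begin{lemma}\label{low}
Suppose that $r\ge1$, $\zeta^2\le Kb$, and, in case \textup{(B)}, $a\le K$. Then, with $C_*=C_*(N,K)$,
\begin{equation}\label{V1}
\cV\ge\Bigl[(\log\zeta)''-\frac1r\Bigr]\zeta^2|h|^2+\frac b{r^2}|h|^2\Bigl[\log\frac1{\phi^2+|h|^2}-C_*\Bigr]-C_*\frac br|\cT| .
\end{equation}
If moreover $|h|\le\phi/r$, then
\begin{equation}\label{V2}
\cV\ge(\log\zeta)''\zeta^2|h|^2-C_*\frac b{r^2}|h|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{V1} follows from the upper bound for $\cG$ in \eqref{TG}, which is also valid in case (A). If $|h|\le\phi/r$, then \eqref{TG} gives $\cT=|h|^2(1+O(1/r))$ and $\cG\le|h|^2(C-2ar)$. The two terms $\pm2ab|h|^2/r$ cancel, and \eqref{V2} follows.
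\end{proof}

\section{Weights and the moving radius}\label{wei}

The logarithm in \eqref{V1} has a favorable sign where the solution is small. In this section we set up weights that exploit it, and we choose their radius so that the required smallness holds at all times.

Fix a smooth convex function $\varrho$ with $\varrho=1$ on $[0,\frac12]$ and $\varrho(r)=r$ for $r\ge\frac32$. Then $\varrho\ge\max\{1,r\}$ and $0\le\varrho'\le1$. Let $m\in\R$, and let $\sigma\in W^{2,\infty}(0,\infty)$ vanish on $[1,\infty)$. For $R\ge2$ define $\zeta=\zeta_R$ by
\begin{equation}\label{zeta}
\zeta^2=\frac{c_R}R\,\frac{y^m}{(1+y)^{m+4}}\,e^{2R\sigma(y)},\qquad y=\frac{\varrho(r)}R,
\end{equation}
where $c_R$ is chosen so that $b(\infty)=1$. We assume that, for all $R\ge2$,
\begin{equation}\label{qm}
y^me^{2R\sigma(y)}\le C_0\,\tilde y^me^{2R\sigma(\tilde y)}\qquad\text{if }1/R\le y\le\tilde y\le4 .
\end{equation}
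Constants in this section depend on the weight only through $m$, $C_0$ and a bound for $\|\sigma\|_{W^{2,\infty}}$.

By \eqref{qm}, $c_R\simeq1$. The function $\partial_R\log(\zeta^2/c_R)$ is bounded, and $-\partial_R\log c_R$ is an average of it. We obtain
\begin{equation}\label{W}
\begin{gathered}
\zeta+|(\log\zeta)'|+|(\log\zeta)''|+|\partial_R\log\zeta|\le C,\qquad \min\{r,1\}\,\zeta^2\le Cb,\\
b\le Cr\zeta^2\quad\text{for }r\le4R,\\
\zeta^2\simeq R^3r^{-4},\quad b\simeq1,\quad 1-b\simeq R^3r^{-3}\quad\text{for }r\ge2R .
\end{gathered}
\end{equation}
Define
\[
\cD=\int\Bigl(|\partial_rv|^2+\frac br|\nabla_\perp h|^2+\frac b{r^2}|h|^2\Bigr),\qquad
\cF=\frac1R\int_{2R<r<3R}|h|^2 .
\]

\begin{lemma}\label{Dl}
For $h\in H^1$ and $R\ge2$ we have $|P|+\cD\le C\|h\|_{H^1}^2$ and
\begin{gather}
\int\frac{\zeta^2(|\nabla h|^2+|h|^2)}{(1+r)^2}\le C\cD,\qquad
\int\zeta^2\Bigl(|\nabla h|^2+|h|^2+\frac{|h|^2}r\Bigr)\le CR^2\cD,\label{D1}\\
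|\partial_RP|\le CR^{3/2}\cD,\label{D2}\\
\int_{r>3R}\frac b{r^2}|h|^{2+\frac4{N-1}}\le CR^{-1}\|h\|_{H^1}^{\frac4{N-1}}\,\cD .\label{D3}
\end{gather}
\end{lemma}

\begin{proof}
The first bound and \eqref{D1} follow from \eqref{W} and $\zeta|\partial_rh|\le|\partial_rv|+C|v|$.

Since $b(\infty)=1$ for all $R$, we have $|\partial_Rb|\le C\min\{b,1-b\}$. By \eqref{W}, $|\partial_Rb|^2\le CR^3\zeta^2b/r^2$. Now \eqref{D2} follows from $\IM(\bar h\partial_rh)=\zeta^{-1}\IM(\bar h\partial_rv)$.

On the sphere $S_r=\{|x|=r\}$, the Gagliardo--Nirenberg inequality reads
\[
\int_{S_r}|h|^{2+\frac4{N-1}}\,dS\le C\|h\|_{L^2(S_r)}^{\frac4{N-1}}\int_{S_r}\Bigl(|\nabla_\perp h|^2+\frac{|h|^2}{r^2}\Bigr)dS,
\]
and $\|h\|_{L^2(S_r)}^2\le2\|h\|\|\partial_rh\|$. Multiplying by $b/r^2$ and integrating over $r>3R$ gives \eqref{D3}.
\end{proof}

From now on $R=R(t)$ is a Lipschitz function, and $P,\cD,\cF$ are evaluated at $(h(t),R(t))$. The proof of Lemma~\ref{vir} applies unchanged, and adds the term $\dot R\,\partial_RP$ to \eqref{virid}. If $|\dot R|\le R^{-2}$, then by \eqref{D2}
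\begin{equation}\label{mov}
|\dot R\,\partial_RP|\le CR^{-1/2}\cD .
\end{equation}

\begin{lemma}[Choice of the radius]\label{rad}
Let $h$ solve \eqref{heq} on $[0,\infty)$. Assume that $\|h\|_{H^1}\le\Lambda$, where $\Lambda>0$, and that $\|\zeta_R\cM\|\le K\|\zeta_Rh\|$ for all $t$ and $R$. Let $R_0\ge2$, and let $\Xi$ be a positive, continuous, decreasing function on $[R_0,\infty)$ such that $\|\zeta_{R_0}h(t)\|^2<\Xi(R_0)$ for all $t$. Then there is a function $R:[0,\infty)\to[R_0,\infty)$ with $|\dot R|\le R^{-2}$ such that
\begin{gather}
\|\zeta_{R'}h(t)\|^2\le\Xi(R')\qquad\text{for }t\ge0,\ R_0\le R'\le R(t),\label{val}\\
\int_0^TR^{-9}\,\Xi(R)\,dt\le\frac C{R_0}\int_0^T\cD\,dt+C\Lambda^2\qquad\text{for }T>0 .\label{err}
\end{gather}
The constant $C$ may depend on $K$, but not on $R_0$, $\Xi$ or $\Lambda$.
\end{lemma}

\begin{proof}
Let $X(t,R)=\|\zeta_Rh(t)\|^2$ and $R_1>R_0$. Let $\Sigma$ be the closed set consisting of the point $(0,R_1)$ and of all $(\bar t,\bar R)\in[0,\infty)\times[R_0,\infty)$ with $X(\bar t,\bar R)\ge\Xi(\bar R)$. Define
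\[
R(t)^3=\min_{(\bar t,\bar R)\in\Sigma}\bigl(\bar R^3+|t-\bar t|\bigr).
\]
Then $R^3$ is $1$-Lipschitz and $R(t)>R_0$. If $R_0\le R'<R(t)$, then $(t,R')\notin\Sigma$. This gives \eqref{val}, the case $R'=R(t)$ following by continuity.

Fix $t$, and let $(\bar t,\bar R)$ attain the minimum. The Lipschitz bound forces $R(\bar t)=\bar R$. The times $t$ for which this point is $(0,R_1)$ contribute at most $\Xi(R_0)R_1^{-6}$ to the left side of \eqref{err}. We choose $R_1$ so that this is at most $\Lambda^2$.

For the other times, $\Xi(\bar R)\le X(\bar t,\bar R)$. By \eqref{heq}, \eqref{W} and Lemma~\ref{facts}(iv),
\[
|\partial_tX(\cdot,\bar R)|\le C\int\zeta_{\bar R}^2\bigl(|\nabla h|^2+|h|^2+|h|^2/r\bigr).
\]
For $\tau\in[\bar t,\bar t+1]$ we have $|R(\tau)-\bar R|\le1$, so $\zeta_{R(\tau)}\simeq\zeta_{\bar R}$. Hence \eqref{D1} gives
\[
\Xi(\bar R)\le\int_{\bar t}^{\bar t+1}\bigl(X+|\partial_tX|\bigr)(\tau,\bar R)\,d\tau\le C\bar R^2\int_{\bar t}^{\bar t+1}\cD(\tau)\,d\tau .
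\]
Since $R(t)\ge\bar R$ and $R(t)^3\ge R_0^3+|t-\bar t|$, it follows that
\[
R(t)^{-9}\,\Xi(R(t))\le C\int_0^\infty J(t-\tau)\cD(\tau)\,d\tau,\qquad J(t)=(R_0^3+|t|)^{-7/3}.
\]
We integrate over $0\le t\le T$, using $\int_\R(1+|t|)J\,dt\le C/R_0$ and, for $\tau>T$, the bound $\cD(\tau)\le C\Lambda^2$. This proves \eqref{err}.
\end{proof}

Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$.

\begin{lemma}\label{flux}
In the setting of Lemma~\ref{rad}, suppose that $\cD$, $\cF$ and $\|\phi\|_{H^1(r>2R)}^2$ are integrable on $[0,\infty)$. Then $R(t)\to\infty$, and $M(\chi(r/R(t))u(t))$ has a limit as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{err}, $R^{-9}\Xi(R)$ is integrable. As $R$ is Lipschitz, $R(t)\to\infty$. The local mass identity and \eqref{W} give
\[
\Bigl|\frac d{dt}\int\chi^2\Bigl(\frac rR\Bigr)|u|^2\Bigr|\le\frac CR\int_{2R<r<3R}(|u|^2+|\partial_ru|^2)\le C\bigl(\cD+\cF+\|\phi\|_{H^1(r>2R)}^2\bigr).\qedhere
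\]
\end{proof}

\section{Large solutions and the mass threshold}\label{large}

This section is devoted to Theorem~\ref{th3}. We first obtain the decomposition from the virial identity in case (A). We then use the logarithmic Sobolev inequality to bound the limiting mass from below.

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\Lambda=1+\sup_t\|u(t)\|_{H^1}$. We shall choose a large $r_1$ and then a large $R_0\ge r_1$. Until then, $C$ depends only on $N$ and $\Lambda$. Put $k=1/R_0$ and use \eqref{zeta} with
\[
m=20,\qquad \sigma(y)=-\tfrac k4(1-y)_+^2 .
\]
Condition \eqref{qm} holds with $C_0=1$. We have $2R\sigma(y)=\Phi_R-kR/2$, where
\[
\Phi_R=kR\,\psi(y),\qquad \psi(y)=\tfrac12\bigl(1-(1-y)_+^2\bigr),\qquad y-\tfrac12y^2\le\psi(y)\le y .
\]
Let $\Xi(R)=C_1R^{-1}(kR)^{-11}e^{-kR/2}$. Since $\zeta_R^2\le C/R$, Lemma~\ref{rad} applies if $C_1=C_1(N,\Lambda)\ge1$ is large. Let $R=R(t)$ be the resulting radius.

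\emph{Step 1: a weighted bound.} We claim that
\begin{equation}\label{expb}
\int_{r<3R}e^{\Phi_R}|u|^2\le C .
\end{equation}
The region $kr\le1$ contributes at most $C$. By \eqref{val},
\[
\int_{1/k\le r\le3R'}(kr)^{20}e^{\Phi_{R'}}|u|^2\le C(kR')^9\qquad\text{for }R_0\le R'\le R .
\]
For $j\ge0$, consider the shell $\{2^j\le kr\le2^{j+1},\ r<3R\}$ and take $R'=\min\{R,4^jR_0\}$. On this shell $r\le3R'$. If $R'\ne R$, then also $\Phi_R-\Phi_{R'}\le kr^2/(2R')\le2$. The shell therefore contributes at most $C2^{-20j}4^{9j}=C4^{-j}$, and \eqref{expb} follows.

\emph{Step 2: the virial inequality.} Let $\nu(y)=\max_{0\le\tilde y\le y}\tilde y(1-\tilde y)$. Since $0\le r\varrho'\le\varrho$, we have $r(\log\zeta^2)'\le20+kR\nu(y)$. The right side is nondecreasing in $r$, so $\zeta^2(\tau r)\ge\tau^{20+kR\nu(y)}\zeta^2(r)$ for $0<\tau<1$. Integration in $\tau$ gives
\begin{equation}\label{bb}
r\zeta^2/b\le21+kR\,\nu(y)\le21+k\varrho .
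\end{equation}
Moreover, for $r\ge2$,
\[
(\log\zeta)''\ge-\frac{10}{r^2}-\frac k{2R}\mathbf 1_{y\le1},\qquad
\nu(y)\Bigl(1+\frac y2\mathbf 1_{y\le1}\Bigr)\le\psi(y)-\frac14\mathbf 1_{y>1}.
\]
The second inequality follows from $\nu=y(1-y)$ for $y\le\frac12$ and $\nu=\frac14$ for $y\ge\frac12$. For $r_1\le r\le3R$, estimate \eqref{V1} now yields
\begin{align*}
\cV&\ge\frac b{r^2}|u|^2\Bigl[\frac{kR}4\mathbf 1_{r>R}-\log(e^{\Phi_R}|u|^2)-C\Bigr]\\
&\ge\frac b{r^2}|u|^2\Bigl[\frac{kR}4\mathbf 1_{r>R}+2-C(e^{\Phi_R/2}|u|)^\alpha\Bigr].
\end{align*}
To estimate the last term, let $w=\chi_0\sqrt b\,u/r$. Here $0\le\chi_0\le1$ equals $1$ on $[r_1,3R]$, is supported in $[r_1/2,4R]$, and satisfies $|\chi_0'|\le C/r_1$. On this support $b/(r^2\zeta^2)\le C/r_1$ by \eqref{W}. By \eqref{bb} and $k\le1/r_1$, the logarithmic derivative of $\sqrt b/(r\zeta)$ is $O(1/r_1)$ there. Hence $\|w\|^2\le\cD$ and $\|\nabla w\|^2\le C\cD/r_1$. By \eqref{GN} and \eqref{expb},
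\[
\int_{r_1<r<3R}\frac b{r^2}|u|^2(e^{\Phi_R/2}|u|)^\alpha\le Cr_1^{-1/4}\cD .
\]

For $r\ge3R$ we have $\zeta^2\le Cb/r$. Thus \eqref{V1} gives $\cV\ge br^{-2}|u|^2(2-C|u|^{4/(N-1)})$, and \eqref{D3} applies. On $B_{r_1}$, Lemma~\ref{facts}(i) gives
\[
\int_{B_{r_1}}\Bigl(|\cV|+\frac{2b}{r^2}|u|^2\Bigr)\le C(r_1)R^{-21}e^{-kR/2}\le C(r_1)k^{11}R^{-9}\,\Xi(R).
\]
We add these estimates and \eqref{mov}, and choose first $r_1$ and then $R_0$ large. The result is
\[
\dot P\ge\cD+ck\cF-R^{-9}\,\Xi(R).
\]
Since $P$ is bounded, \eqref{err} shows that $\int_0^\infty(\cD+\cF)\,dt<\infty$ if $R_0$ is large.

Set $u_{\rm b}=\chi(r/R(t))u$ and $u_{\rm d}=u-u_{\rm b}$. Assertion (i) follows from \eqref{expb}, since $\Phi_R\ge kr/6$ for $r\le3R$. Assertion (ii) and the existence of $M_+$ follow from Lemma~\ref{flux} and the integrability of $\cD$.

\emph{Step 3: the limiting mass.} Suppose that $0<M_+\le M_*$, and let $t_n\to\infty$. By the Arzel\`a--Ascoli theorem and Lemma~\ref{facts}(i), there are a subsequence and a solution $U$ on $\R$ such that $u(t_n+t)\rightharpoonup U(t)$ in $H^1$ for every $t$. By (i) and (ii), $u_{\rm b}(t_n+t)\to U(t)$ in $L^2$. Hence $M(U)=M_+$ and $\sup_t\|e^{cr}U(t)\|<\infty$. It suffices to show that $U(0)$ lies on the phase orbit of $\phi_{a_*}$, since this implies both (iii) and (iv).

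Apply Lemma~\ref{vir} to $U$ with the weight $\zeta(r/L)/\zeta(0)$, for a fixed $\zeta$, and let $L\to\infty$. The bounded function $P_0(U)=\IM\int r\bar U\partial_rU$ satisfies
\begin{equation}\label{P0}
\frac d{dt}P_0(U)=Q(U),\qquad Q(V):=2\|\nabla V\|^2-\int\frac{|V|^2}r\bigl(\log|V|^2+N-1\bigr).
\end{equation}
The same identity for a standing wave shows that $Q(\phi_a)=0$. For $V\in H^1\setminus\{0\}$ put $\tau=\|\nabla V\|^2/m_1(V)$. Lemma~\ref{facts}(ii) says that $m_1(V)\le4\tau M(V)/(N-1)^2$. With Lemma~\ref{facts}(iii), this gives
\[
Q(V)\ge m_1(V)\bigl[2\tau-N\log\tau-\log M(V)-\mathcal C_N'\bigr]
\]
for a constant $\mathcal C_N'$. Equality holds exactly for the multiples of the $\phi_a$, for which $\tau=(N-1)a/2$. The function $2\tau-N\log\tau$ has its only minimum at $\tau=N/2$, which corresponds to $a=a_*$. Since $Q(\phi_{a_*})=0$, we conclude that
\begin{equation}\label{Qb}
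Q(V)\ge m_1(V)\log\frac{M_*}{M(V)},
\end{equation}
with equality only for the multiples of $\phi_{a_*}$.

Thus $Q(U(t))\ge0$. By \eqref{P0}, there are times $t_j^\pm\to\pm\infty$ with $Q(U(t_j^\pm))\to0$. Along subsequences, $U(t_j^\pm)$ converges to some $V^\pm$, weakly in $H^1$ and strongly in $L^2((1+r)^2dx)$. Then $M(V^\pm)=M_+$, and $Q(V^\pm)\le0$ by Lemma~\ref{facts}(i). By \eqref{Qb}, $M_+=M_*$ and $V^\pm$ are multiples of $\phi_{a_*}$. Hence $P_0(U(t_j^\pm))\to0$. Being nondecreasing, $P_0(U(t))$ vanishes identically, and $Q(U(t))=0$ for almost every $t$. By \eqref{Qb} and continuity in $L^2$, $U(t)$ lies on the orbit of $\phi_{a_*}$ for all $t$.

The standing wave with profile $\phi_{a_*}$ shows that the threshold is sharp.
\end{proof}

\section{Asymptotic stability of standing waves}\label{stab}

We now work under the assumptions of Theorem~\ref{th2}. After fixing the modulation parameters, we construct the weight and prove a virial inequality with an error supported in a fixed ball. The linear theory of Appendix~\ref{app} then removes this error.

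Since $a_0^2-(a_0-1)^2=2a_0-1$, condition \eqref{H} allows us to fix $\kappa_0,\kappa>0$ with
\begin{equation}\label{kap}
\max\{1,\,a_0^2-\lambda(a_0)\}<\kappa_0^2<\kappa^2<2a_0-1 .
\end{equation}
In particular $1<\kappa<a_0$. Fix also a nonzero function $0\le\eta\in C_c^\infty(\{\frac18<r<\frac14\})$.

\begin{lemma}[Modulation]\label{mod}
For small $\eps$ there are $a,\theta\in C^1$ such that $h=e^{-i\theta}u-\phi_a$ satisfies
\[
\int h\eta=0,\qquad |a-a_0|+\|h\|_{H^1}\le C\eps,\qquad |\dot a|+|\dot\theta-\omega(a)|\le C\|h\|_{L^2(B_1)} .
\]
\end{lemma}

\begin{proof}
The function $\partial_a\phi_a=(\frac{N-1}2-r)\phi_a$ is positive on the support of $\eta$. By \eqref{NLS}, $t\mapsto\int u\eta$ is of class $C^1$. In view of \eqref{trap}, the equation $\int u\eta=e^{i\theta}\int\phi_a\eta$ therefore defines $C^1$ functions $a,\theta$ with the first two properties. Pairing \eqref{heq} with $\eta$ gives $\int\cM\eta=\int(h\Delta\eta+f\eta/r)$. On the support of $\eta$ we have $|f|\le C(|h|+|h|^2)$. The real and imaginary parts give the last estimate.
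\end{proof}

The next lemma is where the inequality $\kappa^2<2a_0-1$ is used.

\begin{lemma}[The tunnelling profile]\label{prof}
Let $A\ge2$. There are $0<y_0<y_1<1$ and a positive nondecreasing function $s\in W^{2,\infty}(0,\infty)$, constant on $[1,\infty)$, such that $\max s'<a_0$ and
\begin{enumerate}
\item $s'=\kappa$ and $s>a_0y$ on $[0,y_0]$;
\item $ys''\ge A$ on $(y_0,y_1)$;
\item $s(y_1)<a_0y_1$, and $s's''-s'/y+s/y^2\ge c>0$ almost everywhere on $(y_1,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rescaling $s\mapsto s(L\,\cdot)/L$ preserves $s'$, $s/y$ and $ys''$. It is thus enough to construct a function that is eventually constant, and for which the expression in (iii) has a positive lower bound on bounded subsets of $(y_1,\infty)$.

For small $\ell>0$, put $y_0=1-\ell$, $y_1=1+\ell$, and
\[
s(y)=a_0+\kappa(y-1)+A(y-y_0)_+^2\qquad\text{on }[0,y_1].
\]
Then (i) and (ii) hold, $s'(y_1)<a_0$, and $s(y_1)-a_0y_1=-(a_0-\kappa)\ell+4A\ell^2<0$. Moreover,
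\[
\mu_1:=s'(y_1)^2-2s(y_1)/y_1=\kappa^2-2a_0+O(\ell)<-1 .
\]
Choose a smooth function $\mu$ on $[y_1,\infty)$ with $\mu(y_1)=\mu_1$, $\mu'>0$ and $\bar\mu=\sup\mu<-1$. Continue $s$ by solving
\[
s'=\sqrt{\mu+2s/y}
\]
on the maximal interval $[y_1,y_2)$ where the radicand is positive. On this interval $s's''-s'/y+s/y^2=\mu'/2>0$. The inequality $\sqrt x\le(1+x)/2$ gives
\[
y\,(s/y)'=s'-s/y\le(1+\bar\mu)/2<0 .
\]
Hence $s'<s/y<a_0$. Since $s/y$ stays positive, $y_2$ is finite, and so $s'(y)\to0$ as $y\to y_2$.

Finally, take $y_3<y_2$ close to $y_2$. Continue $s$ from $y_3$ with $s''=-1$ until $s'$ vanishes, and by a constant afterwards. Since $s'(y_3)$ is small, the expression in (iii) remains positive.
\end{proof}

We use \eqref{zeta} with $m=-2A$ and $\sigma=s-s_1$, where $s_1=s(1)$. For $y\le y_0$, the function in \eqref{qm} is a multiple of $(Ry)^{-2A}e^{2\kappa Ry}$. For $y_0\le y\le4$, we have $y^m\simeq1$ and $\sigma$ is nondecreasing. So \eqref{qm} holds. We have $(\log\zeta)'\le s'(y)$ for all $r$, and for $r\ge2$,
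\begin{equation}\label{lz}
(\log\zeta)'=s'(y)-\frac Ar+\frac{A-2}{R+r},\qquad
(\log\zeta)''=\frac{s''(y)}R+\frac A{r^2}-\frac{A-2}{(R+r)^2}.
\end{equation}
In particular $\zeta^2\le e^{2a_0}b$ for $r\ge1$. Hence the constant $C_*$ of Lemma~\ref{low} \emph{does not depend on $A$}. We fix $A$ large compared with $C_*$ and with the constants in \eqref{TG}.

Next we fix $0<\delta<1$ such that, whenever $|a-a_0|\le\delta$,
\begin{equation}\label{del}
s\ge ay+\delta\ \text{ on }[0,y_0],\qquad s+2\delta\le(a-\delta)y\ \text{ on }[y_1,\infty),\qquad s'\le a-\delta .
\end{equation}
By \eqref{lz}, $(\log\zeta)'\ge\frac12$ for $2A\le r\le y_1R$, so $b\le(1+Ce^{-r})\zeta^2$ there. We fix $r_1\ge2A$, independent of $R$, such that
\begin{equation}\label{b2}
b\le2\zeta^2\qquad\text{for }r_1\le r\le y_1R .
\end{equation}
We shall take $R_0$ large and then $\eps$ small. The constants below depend on neither.

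Write $\zeta_0=\zeta_R(0)$. By \eqref{del}, $\zeta\le\zeta_0e^{(a-\delta)r}$. With Lemma~\ref{mod}, this gives $\|\zeta\cM\|\le C\zeta_0\|h\|_{L^2(B_1)}\le C\|\zeta h\|$. For small $\eps$ we may therefore apply Lemma~\ref{rad} with $\Lambda=C\eps$ and
\[
\Xi(R)=e^{-2(s_1+\delta)R}.
\]
Let $R=R(t)$ be the resulting radius. For $r\le y_0R$ we have $\zeta\ge c\zeta_0(1+r)^{-A}e^{\kappa r}$, so \eqref{D1} implies
\begin{equation}\label{inn}
\zeta_0^2\int_{r<y_0R}e^{2\kappa_0r}(|\nabla h|^2+|h|^2)\le C\cD .
\end{equation}
For $r\ge y_1R$ we have $b\le Ce^{2R\sigma(y)}$ by \eqref{W}, and \eqref{del} gives
\begin{equation}\label{tail}
\phi\le Ce^{-Rs(y)-2\delta R-\delta r},\qquad \int_{r>y_1R}r^2b\,\phi^2\le Ce^{-2\delta R}\,\Xi(R).
\end{equation}

\begin{lemma}[Virial inequality]\label{main}
If $R_0$ is large and $\eps$ is small, then for almost every $t$,
\[
\dot P\ge\cD+c\cF-C\zeta_0^2\|h\|_{L^2(B_{r_1})}^2-R^{-9}\,\Xi(R).
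\]
\end{lemma}

\begin{proof}
Call a point with $r_1\le r\le3R$ \emph{good} if $|h|\le e^{-Rs(y)}$ there, and \emph{bad} otherwise. We bound $\cV$ from below region by region.

\emph{Good points with $r\le y_0R$.} By \eqref{del}, $|h|\le e^{-\delta R}\phi\le\phi/r$. By \eqref{lz}, $(\log\zeta)''\ge3A/(4r^2)$. Hence \eqref{V2} and \eqref{b2} give
\[
\cV\ge\Bigl(\frac{3A}8-C_*\Bigr)\frac b{r^2}|h|^2\ge\frac{2b}{r^2}|h|^2 .
\]

\emph{Good points with $y_0R<r<y_1R$.} Here $\phi^2+|h|^2\le1$, $|\cT|\le C|h|^2$, and $(\log\zeta)''\ge A/r$. By \eqref{V1}, \eqref{b2} and the choice of $A$, we get $\cV\ge2b|h|^2/r\ge2b|h|^2/r^2$.

\emph{Good points with $r\ge y_1R$.} Since $s'$ is Lipschitz, $(\log\zeta)'\le s'(y)+R^{-1/4}$ on the interval $[r-\sqrt R,r]$. Integrating $\zeta^2$ over this interval, we find
\begin{equation}\label{lap}
\zeta^2/b\le2s'(y)+CR^{-1/4}.
\end{equation}
By \eqref{tail}, $\phi^2+|h|^2\le2e^{-2Rs(y)}$. By \eqref{TG} and Young's inequality,
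\begin{equation}\label{you}
|\cT|/r\le C\bigl(|h|^2/r^2+r^2\phi^2\bigr).
\end{equation}
Therefore \eqref{V1} and \eqref{lz} give
\[
\cV\ge\frac bR|h|^2\Bigl[\frac{\zeta^2}b\Bigl(s''-\frac1y\Bigr)+\frac{2s}{y^2}-\frac CR\Bigr]-Cr^2b\,\phi^2 .
\]
Where $s''\ge1/y$, the bracket is at least $2s/y^2-C/R$. Elsewhere, by \eqref{lap}, it is at least $2(s's''-s'/y+s/y^2)-CR^{-1/4}$. By Lemma~\ref{prof}(iii), it has a positive lower bound for large $R_0$, and so
\[
\cV\ge\frac{2b}{r^2}|h|^2+\frac{cb}R|h|^2-Cr^2b\,\phi^2 .
\]

\emph{Bad points.} By \eqref{V1},
\[
\cV-\frac{2b}{r^2}|h|^2-\frac{cb}R|h|^2\ge-Cb|h|^2\bigl(1+\log(1+|h|)\bigr)\ge-Cb|h|^2\bigl(e^{Rs(y)}|h|\bigr)^\alpha .
\]
For $r\le3R$ we have $b\le CR\zeta^2$ and $e^{Rs(y)}\le CR^{1/2}e^{s_1R}\zeta$. By \eqref{GN}, \eqref{val} and \eqref{D1}, the total loss on the bad set is at most
\[
CR^2e^{\alpha s_1R}\int|v|^{2+\alpha}\le CR^2\bigl(e^{s_1R}\|v\|\bigr)^\alpha\|v\|_{H^1}^2\le CR^4e^{-\alpha\delta R}\,\cD .
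\]

\emph{The region $r\ge3R$.} Here $(\log\zeta)''\ge0$, $\zeta^2\le Cb/r$, and $\phi$ is uniformly small for large $R_0$. By \eqref{V1} and \eqref{you},
\[
\cV\ge\frac b{r^2}|h|^2\bigl(2-C|h|^{\frac4{N-1}}\bigr)-Cr^2b\,\phi^2,
\]
and the superquadratic term is controlled by \eqref{D3}.

\emph{The ball $B_{r_1}$.} By \eqref{TG}, $|\cV|+2b|h|^2/r^2\le C\zeta_0^2(|h|^2+|h|^{2+\alpha})/r$. By Lemma~\ref{facts}(i) and \eqref{inn}, the integral of this function over $B_{r_1}$ is at most
\[
\bigl(\tfrac14+C\eps^\alpha\bigr)\cD+C\zeta_0^2\|h\|_{L^2(B_{r_1})}^2 .
\]

\emph{The modulation term.} Lemma~\ref{mod} gives $|\cX\cM|\le C\|h\|_{L^2(B_1)}\frac br(1+r)^2\phi$. Since $b\le\zeta_0^2\,re^{2(a-\delta)r}$,
\[
2\Bigl|\int\bar h\,\cX\cM\Bigr|\le C\zeta_0\|h\|_{L^2(B_1)}\cD^{1/2}\le\tfrac14\cD+C\zeta_0^2\|h\|_{L^2(B_1)}^2 .
\]

We insert these bounds and \eqref{mov} in \eqref{virid}. The positive terms give at least $2\cD+c\cF$. The losses proportional to $\cD$ add up to at most $\cD$. By \eqref{tail}, the terms with $\phi^2$ add up to at most $R^{-9}\Xi(R)$.
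\end{proof}

\begin{lemma}[Local estimate]\label{loc}
Let $\nu>0$. If $R_0$ is large and $\eps$ is small, then for all $T\ge2$,
\[
\int_0^T\zeta_0^2\|h\|_{L^2(B_{r_1})}^2\,dt\le\nu\int_0^T\cD\,dt+C_\nu\eps^2 .
\]
\end{lemma}

\begin{proof}
Let $r_2$ be given by Lemma~\ref{res}, with $a=a_0$ and a small parameter $\nu'$. We require $y_0R_0\ge r_2$. Let $0\le\vartheta\le1$ be a $1$-Lipschitz function of $t$, supported in $[0,T]$ and equal to $1$ on $[1,T-1]$. Put
\[
H=\vartheta\zeta_0(\RE h,\IM h),\qquad Y=-\vartheta\zeta_0\bigl(\dot a\,\partial_a\phi_{a_0},\,(\dot\theta-\omega(a))\phi_{a_0}\bigr).
\]
Then $\int H\eta=0$. With the notation of Lemma~\ref{res}, $Y\in\cY$. By \eqref{inn} and Lemma~\ref{mod}, $[H]_{r_2}^2+\|Y\|^2\le C\cD$, where $C$ does not depend on $r_2$.

Let $\cA$ be the linearized operator at $a_0$. By \eqref{heq}, $\partial_tH-\cA H-Y$ consists of the derivative of the factor $\vartheta\zeta_0$, the errors from replacing $a$ by $a_0$ and $\dot\theta$ by $\omega(a_0)$ in the coefficients, and the nonlinear remainder in $f/r$. We have $|\dot\zeta_0|\le CR_0^{-2}\zeta_0$. Lemma~\ref{mod} and Lemma~\ref{facts}(i),(iv) therefore give
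\[
\|\partial_tH-\cA H-Y\|_{H^{-1}(B_{r_2})}\le C(r_2)\bigl(\eps^\alpha+R_0^{-2}+|\vartheta'|\bigr)\zeta_0\|h\|_{H^1(B_{r_2})} .
\]
We apply Lemma~\ref{res} to the Fourier transforms of $H$ and $Y$ in time. Plancherel's theorem and \eqref{inn} yield
\[
\int_0^T\|H\|_{L^2(B_{r_1})}^2\,dt\le\bigl[C\nu'^2+C_{\nu'}(\eps^\alpha+R_0^{-2})^2\bigr]\int_0^T\cD\,dt+C_{\nu'}\eps^2 .
\]
The times at which $\vartheta\ne1$ contribute at most $C\eps^2$ to the left side of the claim. It remains to choose $\nu'$, then $R_0$, then $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We integrate Lemma~\ref{main} over $[0,T]$ and use $|P|\le C\eps^2$. The two error terms are absorbed by Lemma~\ref{loc} with $\nu$ small, and by \eqref{err} with $R_0$ large. Letting $T\to\infty$, we obtain
\begin{equation}\label{fin}
\int_0^\infty\bigl(\cD+\cF+R^{-9}\,\Xi(R)\bigr)\,dt\le C\eps^2 .
\end{equation}
By \eqref{fin} and \eqref{tail}, Lemma~\ref{flux} applies, so $R(t)\to\infty$. Since $\zeta\ge cR^{-1/2}(1+y)^{-2}e^{R(s(0)-s_1)}$, the bound \eqref{val} gives
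\begin{equation}\label{dec}
\|(1+r/R)^{-2}h\|\le Ce^{-s(0)R}.
\end{equation}
Together with \eqref{fin}, this proves both statements about $h$, with $p=2(s_1+2\delta)/s(0)$.

By \eqref{dec}, $M(\chi(r/R)u(t))-M(\phi_{a(t)})\to0$. Hence $M(\phi_{a(t)})$ converges, by Lemma~\ref{flux}. The mass $M(\phi_a)$ is a constant multiple of $a^{-N}e^{(N-1)a}$, whose only critical point is $a_*$. It follows that $a(t)$ has a limit $a_+$. Finally, $\dot\theta\to\omega(a_+)$ by Lemma~\ref{mod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Since $a_0>2\ge a_*$, Proposition~\ref{pr1} gives \eqref{H}. By the orbital stability theorem \cite[Theorem~1.8]{A26}, for each $\eps>0$, every admissible solution that starts close enough to $\phi_{a_0}$ in $H^1$ satisfies \eqref{trap}. The conclusion follows from Theorem~\ref{th2}.
\end{proof}

\appendix
\section{Spectral analysis of the linearized operator}\label{app}

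Here $a>1$ is fixed, $\phi=\phi_a$, and $\gamma_N=4N/(N+1)^2$. No symmetry is imposed. Recall that, for $Z>0$, the negative spectrum of $-\Delta-Z/r$ on $L^2(\R^N)$ consists of the eigenvalues $-Z^2/(N-1+2j)^2$, $j=0,1,\dots$, and that the lowest one is simple.

\begin{lemma}\label{forms}
We have $\ker L_-=\operatorname{span}\{\phi\}$, $\ker L_+=\{0\}$, and $L_-\ge\gamma_Na^2$ on $\phi^\perp$. For real $f\in H^1$,
\begin{align}
\langle L_+f,f\rangle&\ge(1-a_*/a)\langle L_-f,f\rangle&&\text{if }\textstyle\int f\phi=0,\label{f1}\\
\langle L_+f,f\rangle&\ge(1-1/a)\langle L_-f,f\rangle&&\text{if }\textstyle\int f\phi/r=0.\label{f2}
\end{align}
Equality holds in \eqref{f1} for $f_0=(N/2-ar)\phi$.
\end{lemma}

\begin{proof}
For $c\ge0$, the spectrum of $T_c=L_--c/r$ below $a^2$ consists of the numbers
\[
a^2-\Bigl(\frac{(N-1)a+c}{N-1+2j}\Bigr)^2,\qquad j\ge0,
\]
which have the sign of $2aj-c$. The cases $c=0$ and $c=2$ give the first assertions.

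The operator $T_{2a}$ has exactly one negative direction, and $T_{2a}\phi=-2a\phi/r$. If $\int f\phi/r=0$, then $f$ is orthogonal for the form of $T_{2a}$ to the negative vector $\phi$. Hence $\langle T_{2a}f,f\rangle\ge0$, which is \eqref{f2}.

For $c=2a/a_*<2a$, a computation gives $T_cf_0=(ca-2a^2)\phi$ and $\int f_0\phi=0$. If $\int f\phi=0$ and $\langle T_cf,f\rangle<0$, the form of $T_c$ would be nonpositive on the plane spanned by $f$ and $f_0$. This is impossible, because the second eigenvalue of $T_c$ is positive. This proves \eqref{f1} and the case of equality.
\end{proof}

For $\tau>0$, the pair $(p,iq)$ is an eigenvector of $\cA$ with eigenvalue $i\tau$ if and only if it is nonzero and
\begin{equation}\label{ev}
L_-q=\tau p,\qquad L_+p=\tau q .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr1}]
As in \cite[Lemma~A.2]{A26}, consider the operator $\mathcal K$ with quadratic form $\|L_-f\|^2-2m_1(L_-^{1/2}f)$. By Lemma~\ref{facts}(i), it is a compact form perturbation of $L_-^2$, so its essential spectrum is $[a^4,\infty)$. Since $\mathcal K\le L_-^2$, it has infinitely many eigenvalues below $a^4$, and they accumulate at $a^4$. Let $\mathcal Kf=\tau^2f$ with $\tau>0$ and $f\ne0$. Then $f\perp\phi$, and $p=L_-^{1/2}f$ satisfies $L_+p=\tau^2L_-^{-1}p+c\phi$ for some $c$. Thus \eqref{ev} holds with $q=\tau L_-^{-1}p+c\phi/\tau$. This proves the first assertion.

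Now let $(p,q)\ne0$ solve \eqref{ev}. We may take $p$ and $q$ real. Then $p\ne0$, $p\perp\phi$, and $p$ lies in the kernel of the form
\[
\mathfrak b[f]=\langle L_+f,f\rangle-\tau^2\langle L_-^{-1}f,f\rangle,\qquad f\in H^1\cap\phi^\perp .
\]
By Lemma~\ref{forms}, $\mathfrak b[f]\le0$ implies
\begin{equation}\label{cmp}
\langle L_+f,f\rangle\le\tau^2(\gamma_Na^2)^{-2}\langle L_-f,f\rangle .
\end{equation}
If $a>a_*$, we take $f=p$ and use \eqref{f1}. This gives $\lambda(a)\ge\gamma_Na^2\sqrt{1-a_*/a}$, so \eqref{win} implies \eqref{H}.

If $a<a_*$, then $\mathfrak b[f_0]<0$, so $\mathfrak b\le0$ on the plane spanned by $p$ and $f_0$. This plane contains a nonzero $f$ with $\int f\phi/r=0$. By \eqref{cmp} and \eqref{f2}, $\lambda(a)\ge\gamma_Na^2\sqrt{1-1/a}$. Since $1-1/a<1/N<\gamma_N$, this exceeds $a^2(1-1/a)^2=(a-1)^2$.
\end{proof}

System \eqref{ev} has two decay rates at infinity, $\sqrt{a^2-\tau}$ and $\sqrt{a^2+\tau}$. We need to know that no eigenfunction decays at the faster rate only. We adapt the classical Laplace transform method for the hydrogen atom.

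\begin{lemma}\label{fast}
Let $0<\kappa_0<a$ and $\tau>a^2-\kappa_0^2$. If $(p,q)$ solves \eqref{ev} and $e^{\kappa_0r}(p,q)\in H^1$, then $p=q=0$.
\end{lemma}

\begin{proof}
The vector $W=(p+q,p-q)$ solves $\Delta W=KW-\mathcal ZW/r$, where
\[
K=\begin{pmatrix}a^2-\tau&0\\0&a^2+\tau\end{pmatrix},\qquad
\mathcal Z=\begin{pmatrix}Z&1\\1&Z\end{pmatrix},\qquad Z=(N-1)a+1 .
\]
Suppose that $W\ne0$. Then it has a nonzero coefficient $r^\ell w(r)$ along some spherical harmonic of degree $\ell$. With $d=N+2\ell$,
\begin{equation}\label{ode}
(r^{d-1}w')'=r^{d-1}Kw-r^{d-2}\mathcal Zw .
\end{equation}
The origin is a regular singular point with exponents $0$ and $2-d$. The solutions that behave like $r^{2-d}$, or like $\log r$ if $d=2$, are excluded because $W\in H^1$. Hence $w=\sum_{j\ge0}w_jr^j$, where
\[
(j+1)(j+d-1)w_{j+1}=Kw_{j-1}-\mathcal Zw_j,\qquad w_{-1}=0 .
\]
By induction, $|w_j|\le C^{j+1}/j!$.

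The function $F(\xi)=\int_0^\infty e^{\xi r}r^{d-2}w\,dr$ is holomorphic for $\RE\xi<\kappa_0$. For very negative $\RE\xi$,
\begin{equation}\label{lau}
F(\xi)=\sum_{j\ge0}(j+d-2)!\,w_j(-\xi)^{-j-d+1},
\end{equation}
and this series converges for all large $|\xi|$. From \eqref{ode} we obtain
\begin{equation}\label{fu}
(K-\xi^2)F'=\bigl((d-1)\xi+\mathcal Z\bigr)F .
\end{equation}
All finite singular points of \eqref{fu} lie in $\{\RE\xi<\kappa_0\}$, except $\xi_0=\sqrt{a^2+\tau}$. Hence $F$ extends to $\C\setminus[\xi_0,\infty)$. By \eqref{lau} it is single-valued near infinity, so it extends to $\C\setminus\{\xi_0\}$. Since $\xi_0$ is a regular singular point, $F$ has at most a pole there. In view of \eqref{lau},
\[
F(\xi)=\sum_{j=d-1}^JF_j(\xi_0-\xi)^{-j},\qquad F_J\ne0 .
\]
We put $F_{d-2}=0$ and insert this sum in \eqref{fu}. The terms of order $-J-1$ give $(K-\xi_0^2)F_J=0$, so $F_J=(0,c)$ with $c\ne0$. The terms of order $-J$ give
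\[
(J-1)(K-\xi_0^2)F_{J-1}+2\xi_0JF_J=\bigl((d-1)\xi_0+\mathcal Z\bigr)F_J .
\]
The first component of the right side is $c$. Hence $F_{J-1}\ne0$, and $J\ge d$. The second component then gives
\[
Z=(2J-d+1)\xi_0\ge(d+1)\xi_0>(N+1)a,
\]
which contradicts $Z=(N-1)a+1$.
\end{proof}

Let $\cY$ be the complex span of $(0,\phi)$ and $(\partial_a\phi,0)$. Differentiating the stationary equation in $a$ gives $L_+\partial_a\phi=-2(a-1)\phi$. Hence $\cA$ maps $\cY$ to itself and is nilpotent there. Let $\eta$ be as in Section~\ref{stab}, and put
\[
[H]_\rho^2=\int_{B_\rho}e^{2\kappa_0r}(|\nabla H|^2+|H|^2).
\]

\begin{lemma}\label{res}
Let $a\ne a_*$, $0<\kappa_0<a$ and $\kappa_0^2>a^2-\lambda(a)$. For all $r_1\ge1$ and $\nu'>0$ there are $r_2\ge r_1$ and $C$ such that
\[
\|H\|_{L^2(B_{r_1})}\le\nu'\bigl([H]_{r_2}+\|Y\|\bigr)+C\|i\tau H-\cA H-Y\|_{H^{-1}(B_{r_2})}
\]
for all $\tau\in\R$, $Y\in\cY$, and $H\in H^1(B_{r_2};\C^2)$ with $\int H\eta=0$.
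\end{lemma}

\begin{proof}
Otherwise, taking $r_2=C=n$, we find $\tau_n,Y_n,H_n$ with $\int H_n\eta=0$ and
\begin{gather*}
\|H_n\|_{L^2(B_{r_1})}=1,\qquad [H_n]_n+\|Y_n\|\le1/\nu',\\
\|i\tau_nH_n-\cA H_n-Y_n\|_{H^{-1}(B_n)}\to0 .
\end{gather*}
Along a subsequence, $H_n\to H\ne0$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. We have $e^{\kappa_0r}H\in H^1$ and $\int H\eta=0$. Since $\tau_nH_n$ is bounded in $H^{-1}(B_{r_1})$, the sequence $\tau_n$ is bounded. Thus $(\cA-i\tau)H\in\cY$ for some $\tau\in\R$. We claim that $H\in\cY$.

If $\tau\ne0$, we may assume $\tau>0$ by conjugation. The operator $\cA-i\tau$ is invertible on $\cY$, so $(\cA-i\tau)(H-\tilde Y)=0$ for some $\tilde Y\in\cY$. If $H\ne\tilde Y$, then $\tau\ge\lambda(a)>a^2-\kappa_0^2$. Since $e^{\kappa_0r}(H-\tilde Y)\in H^1$, this contradicts Lemma~\ref{fast}.

If $\tau=0$, write $H=(p,q)$. Then $L_-q=c_1\partial_a\phi$ and $L_+p=c_2\phi$. Since $a\ne a_*$, we have $\int\phi\,\partial_a\phi\ne0$, and so $c_1=0$. By Lemma~\ref{forms}, $q$ is a multiple of $\phi$ and $p$ is a multiple of $\partial_a\phi$.

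In both cases $H\in\cY$. As $\int\phi\eta$ and $\int\partial_a\phi\,\eta$ are positive, the condition $\int H\eta=0$ forces $H=0$. This is a contradiction.
\end{proof}

\end{document}
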